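\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\up}{\Omega}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}}

\begin{document}

\title{A short proof of the instability of interfaces in the
antiferromagnetic XZ and XXZ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strongly anisotropic antiferromagnetic XZ or XXZ ring of odd length
contains an interface. Datta and Kennedy showed that its energy varies with
its momentum, even in the limit of infinite length. We give a short proof of
their theorem which covers both chains at once and has explicit constants.
A similarity transformation makes the Hamiltonian diagonally dominant,
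uniformly in the length. Gershgorin's theorem then isolates the interface
energy, and Cauchy's estimate controls its limit.
\end{abstract}

\section{Introduction}

Whether an interface between two ordered phases stays in place depends on the
fluctuations acting on it. In the Ising model at low temperature, a
coordinate interface is rigid in three dimensions \cite{Dob} but not in two
\cite{Gal}. For quantum chains the question already arises at zero
temperature. The anisotropic XXZ ferromagnet has ground states with a
localized domain wall \cite{ASW,GW}. There are no such ground states in the
XZ chain \cite{AM} or in the strongly anisotropic XXZ antiferromagnet
\cite{Mat}.

Datta and Kennedy \cite{DK} detected this instability in the spectrum of
finite rings. An antiferromagnetic ring of odd length must contain a domain
wall. If the wall could be localized, its translates would combine into
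states of all momenta with one common energy. The main theorem of \cite{DK}
excludes this: the interface energy converges, as the ring grows, to a
non-constant function of the momentum with exponentially decaying Fourier
coefficients. This is Theorem 2 there for the XZ chain, and Section 4 there
for the XXZ chain. Our purpose is to prove it more simply.

The original proof develops the method of Kirkwood and Thomas \cite{KT}. It
solves one nonlinear fixed point equation for the ground state and another
for the interface, in norms weighted by the sizes of connected sets of bonds.
Two further arguments, for which it refers to \cite{DK1}, show that the
eigenvalue found is the lowest one and that the limit exists.
Yarotsky \cite{Y1} later expressed the ground state of a general weakly
interacting system through commuting creation operators, as in the coupled
cluster method \cite{Coe}, and obtained a relative bound on the transformed
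perturbation. Using weighted norms and the decay of correlations, he also
constructed one-particle subspaces in infinite volume \cite{Y2}.
Bravyi, DiVincenzo and Loss \cite{BDL} solved the ground state equation by
power series in a norm without spatial weights, and proved the linked cluster
property separately. The XZ chain can also be diagonalized by free fermions
\cite{LSM}, but that method does not extend to the XXZ chain.

We use several of these ideas. The similarity transformation and the form of
the bound (\ref{rel}) are Yarotsky's, and the separation of convergence from
locality follows \cite{BDL}. The domain wall variables are those of Kramers
and Wannier \cite{KW}, and the form of the trial vector (\ref{trial}) comes
from \cite{DK1,DK}. No result of these papers is assumed.

The main simplification is that the interface wave function is never
estimated. We apply Gershgorin's theorem at fixed momentum and \emph{complex}
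coupling. This shows at once that the interface eigenvalue exists, is the
lowest one, and is a bounded analytic function on a disc independent of the
length. Each of its Taylor coefficients is given by a finite calculation
which is the same on all long rings. Cauchy's estimate therefore yields both
the limit and the Fourier decay. The ground state, in turn, needs only the
scalar inequality (\ref{scalar}). There is no contraction mapping, no
weighted norm on clusters and no infinite volume equation. Exact solvability
is not used.

Section \ref{ground} introduces the variables and treats the ground state.
Section \ref{interface} states and proves the main theorem.
Section \ref{ferro}, which is not needed for that proof, recovers the
contrasting bound of \cite{DK} for the ferromagnet.

\section{The ground state: domain wall variables}
\label{ground}

On a ring of $N\ge3$ sites let
\begin{equation}
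H=\sum_{j=1}^N\s^z_j\s^z_{j+1}
+\eps\sum_{j=1}^N\left(\s^x_j\s^x_{j+1}+\gamma\,\s^y_j\s^y_{j+1}\right),
\qquad -1\le\gamma\le1 .
\end{equation}
The XZ chain is $\gamma=0$ and the XXZ chain is $\gamma=1$. Let
$P=\prod_j\s^x_j$, and let $\bT$ be the translation $j\mapsto j+1$ followed
by $P$. The operators $H$, $P$ and $\bT$ commute. We fix a sector $P=\eta$,
where $\eta=\pm1$.

Call $j$ a \emph{wall} of a configuration $\s$ of the $\s^z$ spins if
$\s_j=\s_{j+1}$. The number of walls has the parity of $N$. Each
$X\subset\{1,\dots,N\}$ of this parity is the set of walls of exactly one
configuration $\s^X$ with first spin $+1$. The vectors
$(1+\eta P)|\s^X\rangle$ form a basis of the sector.

We shall write these vectors as monomials. Let $\A$ be the commutative
complex algebra with unit, with generators $x_j$, $j\in\Z$, and relations
\[
x_j^2=0,\qquad x_{j+N}=\eta\,x_j .
\]
The monomials $x_X=\prod_{j\in X}x_j$, with $X$ contained in a fixed window
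of $N$ consecutive integers, form a basis. A change of window changes the
basis vectors only by signs. An element is even or odd if the degrees of all
its monomials are. Let $\|f\|$ be the sum of the absolute values of the
coefficients of $f$, so that $\|ff'\|\le\|f\|\,\|f'\|$. Operators carry the
induced norm. Define
\[
Dx_X=|X|\,x_X,\qquad Tx_X=x_{X+1},\qquad
V_jx_X=\frac{1\mp\gamma}{2}\,x_{X\triangle\{j-1,j+1\}} .
\]
In the last formula the window contains $j-1,j,j+1$, the upper sign applies
when $j\in X$, and $\triangle$ is the symmetric difference. All three
operators preserve parity. $D$ is a derivation, and $T$ is an isometric
automorphism commuting with $D$. On even elements $T^N=1$, and on odd ones
$T^N=\eta$. Also $TV_jT^{-1}=V_{j+1}$, $V_{j+N}=V_j$ and $\|V_j\|\le1$.

Identify $(1+\eta P)|\s^X\rangle$ with $x_X$. The sector becomes the even
part of $\A$ if $N$ is even and the odd part if $N$ is odd, and
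\begin{equation}
\bT=T,\qquad H=-N+2K,\qquad\hbox{where}\quad K=D+\eps\sum_{j=1}^NV_j .
\label{walls}
\end{equation}
Indeed, $\bT$ shifts the walls by one step and makes the first spin $-\s_N$.
This is $-1$ exactly when $N\in X$, and then restoring it by $P$ gives the
factor $\eta$ in $x_{N+1}=\eta x_1$. The Ising term is $2D-N$. The
perturbation on the sites $2,3$ is
$\s^x_2\s^x_3(1-\gamma\s^z_2\s^z_3)$. It leaves the first spin alone and
creates or removes the walls $1$ and $3$, so it equals $2V_2$. Conjugation by
$\bT$ gives the other terms.

Say that $x_X$ \emph{touches} $j$ if $X$ meets $\{j-1,j,j+1\}$ modulo $N$.
Both estimates in this section come from the following observation:
\begin{equation}
\begin{array}{l}
x_X\hbox{ touches at most }3|X|\hbox{ sites of the ring, and at every}\\
\hbox{other site }j,\ V_j\hbox{ commutes with multiplication by }x_X .
\end{array}
\label{touch}
\end{equation}

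We now allow complex $\eps$ and, for either parity of $N$, look for an
eigenvector of $K$ of the form $e^g$. Here $g=\sum_{j=1}^NT^jp$, where $p$ is
even and has no constant term. Since $Tg=g$, the operators
$W_j=e^{-g}V_je^g$ satisfy $W_j=T^jW_0T^{-j}$. Let $\hat p$ be the sum of the
terms of $g$ which touch $0$. It is linear in $p$, and (\ref{touch}) gives
\begin{equation}
W_0=e^{-\hat p}\,V_0\,e^{\hat p},\qquad \|\hat p\|\le3\|Dp\| .
\label{W}
\end{equation}
Because $D$ is a derivation,
\begin{equation}
e^{-g}Ke^gf=Df+(Dg)f+\eps\sum_{j=1}^NW_jf\qquad(f\in\A).
\label{conj}
\end{equation}
Taking $f=1$, we see that $e^g$ is an eigenvector with eigenvalue $N\mu$ if
$p$ and the number $\mu$ satisfy
\begin{equation}
\mu-Dp=\eps\,W_01 .
\label{gs}
\end{equation}

\begin{theorem}
\label{thm1}
Let $r=1/27$. Equation (\ref{gs}) has a power series solution
$p=\sum_{n\ge1}\eps^np_n$, $\mu=\sum_{n\ge1}\eps^n\mu_n$ with real
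coefficients. It converges absolutely for $|\eps|\le r$, and
$|\mu_n|\le 27^n/18$. For these $\eps$ the operator $L=e^{-g}Ke^g-N\mu$
satisfies
\begin{equation}
\|(L-D)f\|\le\tfrac13\|Df\|\qquad(f\in\A).
\label{rel}
\end{equation}
\end{theorem}

\noindent{\bf Proof:}
Write $W_j=\sum_{n\ge0}\eps^nW_{j,n}$. At order $n$, equation (\ref{gs})
reads
\begin{equation}
\mu_n-Dp_n=W_{0,n-1}1 .
\label{gsn}
\end{equation}
The right side is even and depends only on $p_1,\dots,p_{n-1}$. Its constant
term determines $\mu_n$, and its other terms determine $p_n$. Put
$s_n=\sum_{m=1}^nr^m(|\mu_m|+\|Dp_m\|)$. Expanding the two exponentials in
(\ref{W}) gives
\begin{equation}
s_n\le r\sum_{m=0}^{n-1}r^m\|W_{0,m}\|\le r\,e^{6s_{n-1}} .
\label{scalar}
\end{equation}
Since $s_0=0$ and $e^{1/3}<3/2$, induction gives $s_n\le1/18$ for all $n$.
This proves the convergence and the bound on $\mu_n$. It also shows that
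$\|W_j\|\le3/2$ for $|\eps|\le r$.

Summing the translates of (\ref{gs}) gives $Dg=N\mu-\eps\sum_jW_j1$. So
(\ref{conj}) becomes
\begin{equation}
(L-D)f=\eps\sum_{j=1}^N\left(W_jf-f\,W_j1\right).
\label{L}
\end{equation}
For $f=x_X$, by (\ref{touch}), only the sites touched by $x_X$ contribute.
There are at most $3|X|$ of them, and each summand has norm at most $3$.
Hence $\|(L-D)x_X\|\le9r|X|=|X|/3$. Summing over monomials gives (\ref{rel}).
\qed

\medskip

We use Gershgorin's theorem \cite[Section 6.1]{HJ} in the following form.
Suppose that each column $b$ of a finite matrix $A$ satisfies
$\sum_{b'}|A_{b'b}-d_b\delta_{b'b}|\le\rho_b$. Then all eigenvalues of $A$
lie in the discs $|z-d_b|\le\rho_b$. A disc disjoint from all the others
contains exactly one eigenvalue, which is algebraically simple.

By (\ref{rel}), this applies to $L$ on the even monomials, with $d_X=|X|$ and
$\rho_X=|X|/3$. So no eigenvalue there has negative real part, while $L1=0$.
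For even $N$ and real $\eps$ with $|\eps|\le r$, the lowest eigenvalue of $H$
in the sector $P=\eta$ is therefore
\begin{equation}
E^N_\eta=N(2\mu-1).
\label{E0}
\end{equation}
Note that $\mu$ depends on $N$ and $\eta$.

\section{Interfaces in the antiferromagnetic XZ and XXZ chains}
\label{interface}

We adopt the definitions of \cite{DK}. The allowed momenta are $k=\pi j/N$,
$j=0,\dots,2N-1$, and to each we attach the sector $\eta=e^{ikN}$. For even
$N$ put $E_0^N(k)=E^N_\eta$. For odd $N$ let $E_1^N(k)$ be the lowest
eigenvalue of $H$ on the subspace $\bT=e^{-ik}$. This subspace lies in the
sector $\eta$, because $\bT^N=P$. Both functions are extended to all real $k$
by the unique interpolating sum $\sum_{s=-N+1}^Nc_se^{iks}$.

\begin{theorem}
\label{thm2}
Let $\eps$ be real with $|\eps|\le1/81$, and put $q=27|\eps|$. There are real
numbers $\varepsilon_s=\varepsilon_{-s}$, $s\in\Z$, such that, uniformly in
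$k$,
\begin{equation}
\lim_{N\to\infty,\ N\ {\rm even}}\left(E_1^{N+1}(k)-E_0^N(k)\right)
=\sum_{s\in\Z}\varepsilon_s\,e^{iks}.
\label{limit}
\end{equation}
They satisfy
\begin{equation}
|\varepsilon_s-\delta_{s,0}|\le q^{\lceil|s|/2\rceil},\qquad
|\varepsilon_{\pm2}-(1+\gamma)\eps|\le q^2 .
\label{bounds}
\end{equation}
In particular, the limit depends on $k$ whenever $0<|\eps|<(1+\gamma)/729$.
\end{theorem}

Thus $\varepsilon_{\pm2}$ is $\eps+O(\eps^2)$ for the XZ chain and
$2\eps+O(\eps^2)$ for the XXZ chain. The first bound is printed in \cite{DK}
without $\delta_{s,0}$, but the proof there subtracts the value at $\eps=0$
before estimating. The subtraction is necessary, since the free fermion
solution of the XZ chain gives $\varepsilon_0=1+\eps^2/4+O(\eps^4)$.

\medskip

\noindent{\bf Proof:}
\emph{The eigenvalue.} Fix an allowed $k$, and let $\A_k$ be the space of odd
$f$ with $Tf=e^{-ik}f$. It is invariant under $D$, $K$ and multiplication by
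$e^{\pm g}$, and hence under $L$. Since $T$ permutes the monomials up to
sign, $\A_k$ has a basis of vectors $b$, each supported on one orbit of
monomials, with at most one vector for each orbit. Normalize them by
$\|b\|=1$. Their supports are disjoint, so $\|\sum c_bb\|=\sum|c_b|$. Each
satisfies $Db=d_bb$ with $d_b$ odd. Exactly one of them, proportional to
$\sum_{j=1}^Ne^{ikj}x_j$, has $d_b=1$.

By (\ref{rel}), Gershgorin's theorem applies in this basis with
$\rho_b=d_b/3$, for every complex $|\eps|\le r$. So $L$ has one simple
eigenvalue $\lambda(k)$ on $\A_k$ with $|\lambda(k)-1|\le1/3$, and all its
other eigenvalues there have real part at least $2$. For odd $N$ and real
$\eps$ it follows from (\ref{walls}) that
\begin{equation}
E_1^N(k)=N(2\mu-1)+2\lambda(k).
\label{E1}
\end{equation}
The spectral projection $\Pi$ of $\lambda(k)$ is the resolvent integral over
the fixed circle $|z-1|=1/2$. Hence $\Pi$ and $\lambda(k)={\rm tr}\,L\Pi$ are
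analytic in $|\eps|<r$. Cauchy's estimate gives
\begin{equation}
\lambda(k)=1+\sum_{n\ge1}\eps^n\lambda_n(k),\qquad
|\lambda_n(k)|\le27^n/3 .
\label{cauchy}
\end{equation}

\emph{The Taylor coefficients.} We claim that there are real numbers
$\bar\mu_n$ and $a_{n,s}$, independent of $N$ and $k$, such that
\begin{equation}
\mu_n=\bar\mu_n,\qquad
\lambda_n(k)=\sum_{|s|\le2n}a_{n,s}\,e^{-iks}\qquad\hbox{whenever }N>4n .
\label{local}
\end{equation}
Let $N>4n$. Then $x_{-2n},\dots,x_{2n}$ lie in one window, so a calculation
confined to these variables involves neither $N$ nor $\eta$. We check that
perturbation theory up to order $n$ is such a calculation.

First, $W_{0,n-1}$ is a real linear combination, independent of $N$ and
$\eta$, of operators
\begin{equation}
x_YV_0\,x_Z\quad\hbox{with}\quad Y,Z\subset\Z,\quad
{\rm diam}\left(Y\cup Z\cup\{-1,0,1\}\right)\le2n .
\label{diam}
\end{equation}
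This holds for $n=1$, where $W_{0,0}=V_0$. Suppose it holds for all $m<n$. By
(\ref{gsn}), $p_m$ is then independent of $N$ and $\eta$, and its monomials
have diameter at most $2m$. To form $\hat p_m$, replace each monomial by the
sum of its translates in $\Z$ which meet $\{-1,0,1\}$. No sign arises, since
$T^N=1$ on even elements. No translate on the ring is counted twice, since
the shifts differ by at most $2m+2<N$. By (\ref{W}), each term of $W_{0,n-1}$
is a product of $V_0$ and monomials from $\hat p_{m_1},\dots,\hat p_{m_l}$,
with $\sum m_i=n-1$. All these monomials meet $\{-1,0,1\}$, so the total
diameter is at most $2+\sum2m_i=2n$. This proves (\ref{diam}), and with it
the claim for $\mu_n$.

Write $L=D+\sum_{m\ge1}\eps^mL_m$. By (\ref{L}), $L_mx_X$ is built from the
operators $W_{j,m-1}$ with $j$ within distance $1$ of $X$. By (\ref{diam}),
such an operator involves only indices within distance $2m-1$ of $j$. So for
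$m\le n$ and $X\subset[-2(n-m),2(n-m)]$, the element $L_mx_X$ is a polynomial
in $x_{-2n},\dots,x_{2n}$ which is independent of $N$ and $\eta$.

We now solve $Lu=\Lambda(T)u$ order by order, starting from $u_0=x_0$ and
$\Lambda_0=1$. For $n\ge1$ we seek a Laurent polynomial $\Lambda_n$ and an
odd element $u_n$ with no terms of degree one. The equation at order $n$ is
\begin{equation}
\Lambda_n(T)x_0-(D-1)u_n
=\sum_{m=1}^nL_mu_{n-m}-\sum_{m=1}^{n-1}\Lambda_m(T)u_{n-m}.
\label{rs}
\end{equation}
Suppose that for $m<n$ both $u_m$ and $\Lambda_m$ are real and independent of
$N$ and $\eta$, that $u_m$ involves only $x_{-2m},\dots,x_{2m}$, and that
$\Lambda_m(T)$ involves only the $T^s$ with $|s|\le2m$. Then the right side
of (\ref{rs}) is a real odd polynomial in $x_{-2n},\dots,x_{2n}$, independent
of $N$ and $\eta$. Write its part of degree one as
$\sum_{|s|\le2n}a_{n,s}x_s$, and set $\Lambda_n(T)=\sum a_{n,s}T^s$. The
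remaining part determines $u_n$, because $D-1$ is invertible in degrees three
and higher. This continues the induction.

Since $L$ commutes with $T$, the vector
\begin{equation}
\phi=\sum_{j=1}^Ne^{ikj}\,T^j\sum_{m=0}^n\eps^mu_m\ \in\A_k
\label{trial}
\end{equation}
satisfies $L\phi=\sum_{m=0}^n\eps^m\Lambda_m(e^{-ik})\,\phi+O(\eps^{n+1})$ as
$\eps\to0$ at fixed $N$. Apply $\Pi$ to this equation. As $\Pi\phi\ne0$ at
$\eps=0$, we obtain $\lambda_n(k)=\Lambda_n(e^{-ik})$. This proves
(\ref{local}).

\medskip

\emph{The limit.} For any odd $N>4n$, the number $a_{n,s}$ is the average of
$\lambda_n(k)e^{iks}$ over the allowed momenta. Hence $|a_{n,s}|\le27^n/3$ by
(\ref{cauchy}). Also $a_{n,-s}=a_{n,s}$, because $a_{n,s}$ and $\lambda_n(k)$
are real. Define
\begin{equation}
e_0=-1+2\sum_{n\ge1}\bar\mu_n\eps^n,\qquad
\varepsilon_s=(e_0+2)\,\delta_{s,0}
+2\sum_{n\ge\max(1,|s|/2)}a_{n,s}\,\eps^n .
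\label{coef}
\end{equation}

Interpolation is linear, and it reproduces trigonometric polynomials of
degree less than $N$. It increases the supremum norm by at most a factor
$2N$, since each of its $2N$ coefficients is bounded by that norm. Apply it
term by term to the power series of (\ref{E0}) and (\ref{E1}). By
(\ref{local}), the terms with $n<N/4$ are reproduced exactly. By
Theorem \ref{thm1} and (\ref{cauchy}), the others contribute
$O(N^2q^{N/4})$. So do the terms of (\ref{coef}) with $n\ge N/4$, after
summing over $s$. Thus, uniformly in real $k$,
\[
E_0^N(k)=Ne_0+O(N^2q^{N/4}),\qquad
E_1^{N+1}(k)=Ne_0+\sum_s\varepsilon_se^{iks}+O(N^2q^{N/4})
\]
for even $N$. This proves (\ref{limit}).

Since $q\le1/3$, we have $\frac23\sum_{n\ge l}q^n\le q^l$. This gives the
first bound in (\ref{bounds}) for $s\ne0$. For $s=0$ we have
$|\varepsilon_0-1|\le(\frac19+\frac23)\sum_{n\ge1}q^n<1$. Finally, (\ref{L})
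gives
\[
L_1x_0=\sum_{j=-1}^1\left(V_jx_0-x_0V_j1\right)
=\frac{1+\gamma}{2}\,(x_{-2}+x_2)-\gamma\,x_{-1}x_0x_1 .
\]
So $a_{1,\pm2}=(1+\gamma)/2$. The terms of $\varepsilon_{\pm2}$ with $n\ge2$
add up to at most $q^2$ in absolute value, which is the second bound. \qed

\section{The ferromagnetic XXZ chain}
\label{ferro}

For comparison, consider the ferromagnet with one reversed bond,
\[
H_F=-\sum_{j=1}^NJ_j\s^z_j\s^z_{j+1}
-\eps\sum_{j=1}^N\s^x_j\s^x_{j+1}\left(1-J_j\s^z_j\s^z_{j+1}\right),
\]
where $J_N=-1$ and all other $J_j=1$. In this section $\bT$ is the
translation followed by $\s^x_1$, and $j$ is a wall if
$J_j\s_j\s_{j+1}=-1$. For every $N$ we have $\bT^N=P$, and the number of
walls is odd. The proof of (\ref{walls}) applies again, with $\gamma=-1$ and
with $-\eps$ in place of $\eps$. Now $V_j1=0$, so $p=0$ and $\mu=0$. The
construction of $\lambda(k)$ did not use the parity of $N$. Hence the lowest
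energy at momentum $k$ is $-N+2\lambda(k)$. Write it as
$\sum_{s=-N+1}^Nc_se^{iks}$. The following is the dispersion bound of
\cite[Theorem 3]{DK}. It shows that the interface energy becomes independent
of $k$ as $N\to\infty$.

\begin{theorem}
If $\eps$ is real and $|\eps|\le1/81$, then
$\sum_{s\ne0}|c_s|\le2\,(54|\eps|)^{N-1}$.
\end{theorem}

\noindent{\bf Proof:}
It suffices to show that $\lambda_n(k)$ is independent of $k$ for $n\le N-2$.
Then (\ref{cauchy}) gives $|c_s|\le q^{N-1}$ for $s\ne0$, and there are fewer
than $2N\le2^N$ such $s$.

Let $V=\sum_jV_j$. Let $S_0$ be minus the projection onto $D=1$, and let
$S_l=(D-1)^{-l}(1+S_0)$ for $l\ge1$. Kato's formula for a simple eigenvalue
\cite[Section II.2.2]{Kato} is
\[
\lambda_n(k)=\frac{(-1)^n}{n}\sum_{l_1+\dots+l_n=n-1}
{\rm tr}_{\A_k}\left(VS_{l_1}\cdots VS_{l_n}\right).
\]
Each term contains a factor $S_0$. The configurations with one wall are
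$\bT^s\up$, $s\in\Z/2N\Z$, where $\up$ has all spins up. So $\lambda_n(k)$ is
a linear combination, with coefficients independent of $k$, of sums
$\sum_se^{-iks}\langle\bT^s\up,A\up\rangle$. Here $A$ is a product of $n$ of
the $V_i$ and of functions of $D$, acting on the spins.

The operator $Q_j=\sum_{i\le j}\s^z_i-\sum_{i>j}\s^z_i$, $1\le j\le N$,
commutes with $D$ and with every $V_i$, $i\ne j$. Its value on $\bT^s\up$ is
$2\,{\rm dist}(s,j)-N$, with the distance taken in $\Z/2N\Z$. If $V_j$ does
not occur in $A$, a nonzero matrix element therefore requires $s=0$ or
$s=2j$. For $n\le N-2$ at least two different $V_j$ are absent, so only $s=0$
contributes. \qed

\end{document}
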